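# Exact moving soliton-breathers with exponentially small wings in the infinite two-dimensional hexagonal lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the hexagonal model of the cation layer of silicates, with nearest-neighbor Lennard-Jones bonds, has exact moving breathers on the infinite plane lattice. They repeat after a fundamental time, displaced by $s$ sites. Each consists of a breather localized in both directions, an S-shaped soliton, and wings that are exponentially small in the inverse amplitude, uniformly over the lattice. In two dimensions the resonant phonons form a continuum. We control them through the energy flux in the moving frame, which has a definite sign when all of them are slower than the breather. We verify this condition for the standard coupling $\epsilon=0.05$ with $s=1$, and for every step $s$ at sufficiently weak coupling.

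## 1. Introduction

Moving breathers have been proposed as the carriers of energy along the close-packed chains of muscovite mica. They were observed in simulations of a hexagonal layer by Marín, Eilbeck and Russell [2]. Bajars, Eilbeck and Leimkuhler [3] introduced the model used here and pointed out that the existence of exact moving breathers was open.

Bajārs and Archilla [1] extended to this model the frequency-momentum theory of exact traveling waves of [4]. Such waves lie on resonant planes, and wings appear where these planes cut the phonon surfaces. With the Newton method on a periodic $32\times16$ lattice, they computed exact waves formed by a breather and a soliton. All had step $s=1$, and they asked whether other steps are possible.

Existence proofs are available for Klein–Gordon chains. Waves with exponentially small tails were obtained by Iooss and Kirchgässner [5] for $s=1$, and by James and Sire [6] for $s=2$ and even potentials. Both use a finite-dimensional center manifold and the theory of Lombardi [7]. For wave equations on the line there are modulating pulses with small tails [8,9]. For two-dimensional lattices, the results we know concern periodic or planar waves [10,11], formal asymptotics [12] and stationary breathers [13]. The methods for chains do not apply, because the resonant phonons fill curves.

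In this paper we construct exact soliton-breathers on the infinite lattice (Theorem 1) and show that every step occurs for suitable couplings (Theorem 2). To our knowledge, this is the first existence proof for exact traveling waves of this model with a core localized in both directions.

Three ideas are borrowed. Truncating the nonlinearity in a space of slowly growing functions comes from center manifold theory [14]. Bounding tails by a definite conserved quantity is used by Groves and Schneider [8]. Inequality (9) below is a positive commutator estimate in the spirit of Mourre [15].

The model is described in Sect. 2 and its phonons in Sect. 3. Section 4 states the existence theorem. A quasi-exact solution is built in Sect. 5 and corrected to an exact one in Sect. 6. The hypotheses are verified in Sect. 7. Two calculations are left to the appendices.

## 2. Model

The sites are $n=n_1\mathbf a_1+n_2\mathbf a_2=(x_n,y_n)$, with $\mathbf a_1=\hat x=(1,0)$ and $\mathbf a_2=(1/2,\sqrt3/2)$. The displacements are $u_n\in\mathbb R^2$. The bonds $e=(e_1,e_2)$ run over $(1,0)$ and $(1/2,\pm\sqrt3/2)$. Put $\delta_eu_n=u_{n+e}-u_n$, with adjoint $\delta_e^*$. The equations of motion are

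$$\ddot u+\nabla U(u)+\sum_e\delta_e^*\nabla W_e(\delta_eu)=0,\tag{1}$$

where $W_e(d)=\epsilon(|e+d|^{-12}-2|e+d|^{-6})$ and

$$U(x,y)=\tfrac23-\tfrac29\Big[\cos\tfrac{4\pi y}{\sqrt3}+\cos2\pi\big(x-\tfrac y{\sqrt3}\big)+\cos2\pi\big(x+\tfrac y{\sqrt3}\big)\Big].$$

We keep nearest neighbors only, as in the phonon analysis of [1]. The simulations in [1] use a smooth cut-off of longer range.

Write (1) as $\ddot u+Du+N(u)=0$, with $D$ linear and $N(u)=N_2(u,u)+N_3(u,u,u)+\cdots$. The equation commutes with the reversal $(\mathcal Ru)_n(t)=-u_{-n}(-t)$. We call $u$ *reversible* if $\mathcal Ru=u$.

Set $\kappa=16\pi^2/9$ and $\beta=72\epsilon$. We assume throughout that $\kappa>2\beta$, which holds for $\epsilon\le0.12$.

## 3. Frequency and velocity of linear modes

The symbol of $D$ is $D(k)=\kappa+\beta\Lambda(k)$, with

$$\Lambda=\sum_e2(1-\cos k\cdot e)\,ee^T=\begin{pmatrix}3-2\cos k_1-cC&\sqrt3S\sin\varphi\\ \sqrt3S\sin\varphi&3-3cC\end{pmatrix}.$$

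Here $c=\cos(k_1/2)$, $S=\sin(k_1/2)$, $\varphi=\sqrt3k_2/2$ and $C=\cos\varphi$. Since $0\le\Lambda\le6$, the phonon frequencies lie between $\omega_{\min}=\sqrt\kappa$ and $\omega_{\max}=\sqrt{\kappa+6\beta}$, and

$$\omega_{\max}<2\omega_{\min}.\tag{2}$$

On the axis $k_2=0$, the eigenvalue with polarization $\hat x$ is

$$A(k_1)=3-2\cos k_1-\cos(k_1/2).$$

For $\Lambda p=\lambda p$ with $|p|=1$, put $v_p=p\cdot\partial_1\Lambda\,p$. The group velocity of this phonon along $x$ is $\beta v_p/2\omega$. The following bounds are proved in Appendix A.

**Lemma 1.** Let $0\le k_1<2\pi$.

(a) $v_p\le\frac32+\max(0,2\sin k_1-1)$.

(b) Let $0<k_1<\pi$. The larger eigenvalue is at least $A(k_1)+c(1-C)$. If $\lambda$ is the strictly smaller eigenvalue and $\lambda\le A(k_1)$, then $v_p\le\frac32\max(S,\sin k_1)$.

(c) If $v_p>2.33$, then $\pi/3<k_1<2\pi/3$ and $v_p\le A'(k_1)$. Equality requires $C=1$ and $\lambda=A(k_1)$.

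## 4. Basic theory

### 4.1 Exact traveling waves

**Exact wave.** A solution is exact, with step $s$ and fundamental time $T_F$, if $u_{n+s\mathbf a_1}(t+T_F)=u_n(t)$.

**Carrier.** For $0<k_0<2\pi/3$, put
$$\omega_0^2=\kappa+\beta A(k_0),\qquad V=\frac{\beta A'(k_0)}{2\omega_0},\qquad T=\frac sV .$$

**Resonant planes.** These are $\omega=V(k_1+2\pi j/s)$, $j\in\mathbb Z$. A phonon on one of them is *resonant*.

**Envelope coefficients.** Put
$$h_1=\tfrac\beta2A''(k_0)-V^2,\qquad h_2=\tfrac\beta2\partial_2^2\lambda_+(k_0,0),\qquad H(K)=h_1K_1^2+h_2K_2^2,$$
where $\lambda_+$ is the larger eigenvalue. It is simple at $(k_0,0)$, where it equals $A(k_0)$, and Lemma 1(b) gives $h_2>0$. The cubic coefficient $\gamma$, computed in Appendix B, is given by

$$8\gamma=-\frac{64\pi^4}9+\epsilon(26712\,x_1^2-144\,x_2^2)+\frac{\Gamma^2}{4\omega_0^2-\kappa-\beta A(2k_0)},\tag{3}$$

with $x_1=4\sin^2\frac{k_0}2$, $x_2=4\sin^2\frac{k_0}4$ and $\Gamma=\epsilon(3024\,x_1\sin k_0+432\,x_2\sin\frac{k_0}2)$.

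**Admissible carrier.** The carrier is *admissible for step $s$* if:

- **(H1)** $\omega_0T-k_0s=2\pi m$ for an integer $m$ coprime to $s$.
- **(H2)** $h_1>0$ and $\gamma<0$.
- **(H3)** Every resonant phonon with $\omega>0$, other than the carrier, is slower than $V$. That is, $\beta v_p<2\omega V$ for each of its unit polarizations $p$.

Under (H2), let $Q(X)$ be the positive even decaying solution on $\mathbb R^2$ of

$$\big(\omega_0^2+H(-i\nabla)\big)Q+\gamma Q^3=0.$$

It is a rescaled Townes soliton and decays exponentially. We use its nondegeneracy [16,17]: in $L^2(\mathbb R^2)$,

$$\ker(\omega_0^2+H+3\gamma Q^2)=\operatorname{span}\{\partial_1Q,\partial_2Q\},\qquad\ker(\omega_0^2+H+\gamma Q^2)=\operatorname{span}\{Q\}.\tag{4}$$

Below, $\lesssim$ and $O(\cdot)$ involve constants independent of the amplitude $\mu$. The constant $c_0>0$ may decrease from line to line.

**Theorem 1.** *Let the carrier be admissible for step $s$. For every sufficiently small $\mu>0$, equation (1) on the infinite lattice has an exact traveling solution with step $s$ and $T_F=T/\sqrt{1-\mu^2}$, of the form*

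$$u_n(t)=F\big(\mu(x_n-V_bt),\ \mu y_n,\ k_0x_n-\omega_bt\big)+w_n(t).$$

*Here $V_b=s/T_F$, $\omega_b=\omega_0\sqrt{1-\mu^2}$, and $F(X,\theta)$ is $2\pi$-periodic in $\theta$. The following hold.*

*(i) Breather. For some $\sigma>0$ independent of $\mu$, $\ |F-\mu Q(X)\sin\theta\,\hat x|\lesssim\mu^2e^{-\sigma|X|}$.*

*(ii) Wings. Uniformly in $t$ and $x_0\in\mathbb R$,*
$$\sum_{n:\ |x_n-x_0|\le1}\big(|w_n(t)|^2+|\dot w_n(t)|^2\big)\lesssim e^{-c_0/\mu}.$$

*(iii) Soliton. The $\theta$-average of $\hat x\cdot F$ is*
$$-\mu^3\frac\epsilon\kappa\Big(1512\sin^2\frac{k_0}2+108\sin^2\frac{k_0}4\Big)\partial_1(Q^2)+O(\mu^4).$$

*(iv) The solution is not exact with any step $0<s'<s$.*

The profile in (iii) is nonzero and odd in $X_1$. This is the S-shape that [1] observed numerically.

### 4.2 The frequency-momentum space

Rescale time so that $T$ and $V$ do not depend on $\mu$. The equation becomes

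$$Lu+N(u)=0,\qquad L=\nu\partial_t^2+D,\qquad\nu=1-\mu^2.\tag{5}$$

Exact waves are functions on the group $\mathbb G$ of pairs $(n,t)$ modulo $(s\mathbf a_1,T)$. The variables
$$z=x_n-Vt,\qquad y=y_n,\qquad\theta=k_0x_n-\omega_0t \pmod{2\pi}$$
are well defined on $\mathbb G$. The norm of $L^2(\mathbb G)$ is $\|u\|^2=\sum_{0\le n_1<s}\sum_{n_2}\int|u_n|^2dt$.

The dual group is the set of points $\xi=(k,\omega)$ on the resonant planes, modulo the reciprocal lattice. Write $\xi_0=(k_0\hat x,\omega_0)$ and $\xi+q=(k+q,\omega+Vq_1)$. The symbol of $L$ and its derivative with respect to $q_1$ are
$$L(\xi)=D(k)-\nu\omega^2,\qquad L'(\xi)=\partial_1D(k)-2\nu V\omega.$$

For a small fixed $\rho$ we divide the dual group into three symmetric regions $\mathcal O_0,\mathcal O_1,\mathcal O_2$. Their Fourier projections are $P_0,P_1,P_2$.

**Carrier region $\mathcal O_0$.** It consists of the discs of radius $\rho$ about $\pm\xi_0$. At $\xi_0+q$, one eigenvalue of $L$ stays away from zero. The other is
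$$\mu^2\omega_0^2+H(q)+O(|q|^3+\mu^2|q|),$$
with projection $\hat x\hat x^T+O(|q|)$. Hence, for small $\rho$ and $\sigma$, and complex $q$ with $|q|\le2\rho$ and $|\operatorname{Im}q|\le2\sigma\mu$,

$$|L(\xi_0+q)^{-1}|\lesssim\frac1{\mu^2+|q|^2},\qquad\mu^2L(\xi_0+q)^{-1}=\frac{\hat x\hat x^T}{\omega_0^2+H(q/\mu)}+O(\mu).\tag{6}$$

The matrix $L'(\xi_0)$ is diagonal with first entry $O(\mu^2)$. It follows that

$$|L^{-1}L'|\lesssim\mu^{-1}\quad\text{on }\mathcal O_0.\tag{7}$$

**Wing region $\mathcal O_2$.** For $\mu=0$, the points $\pm\xi_0$ are isolated singular points of $L$. The remaining singular points form a compact set, and $\mathcal O_2$ is its $\rho$-neighborhood. By (H3),

$$-\omega L'>0\quad\text{on }\ker L\tag{8}$$

at each point of this set. So $-\omega L'+C_0L^2$ is positive definite there for large $C_0$. By compactness, for small $\rho$ and $\mu$,

$$-\omega L'+C_0L^2\ge c_0\quad\text{on }\mathcal O_2.\tag{9}$$

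**Nonresonant region $\mathcal O_1$.** This is the rest, where $|L^{-1}|\lesssim(1+\omega^2)^{-1}$. By (2), it contains neighborhoods of all $j\xi_0$ with $j\ne\pm1$. Again by (2), shifting a frequency of $\mathcal O_0\cup\mathcal O_2$ by $\pm\omega_0$ moves it a fixed distance away from all such frequencies.

## 5. Quasi-exact soliton-breather

We look for $u=F(\mu z,\mu y,\theta)$ with $F=\sum_jF_j(X)e^{ij\theta}$. On the Fourier transform $\hat F_j(K)$, the operator $L$ acts by $L(j\xi_0+\mu K)$, and $\delta_e$ acts by $e^{i(jk_0e_1+\mu K\cdot e)}-1$. *Freezing* a multiplier means setting $\mu=0$ in it.

Let $\mathcal W$ be the space of such $F$, with each $\hat F_j$ holomorphic in the tube $|\operatorname{Im}K|<\sigma$, and with finite norm

$$\|F\|_{\mathcal W}=\sum_j\sup_{|Y|<\sigma}\int e^{\sigma|K|}\,|\hat F_j(K+iY)|\,dK.$$

It is a Banach algebra, on which bounded holomorphic multipliers act boundedly. Also $|F|\lesssim\|F\|_{\mathcal W}e^{-\sigma|X|}$.

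By analytic elliptic regularity, $Q$ extends holomorphically to a tube in which it decays exponentially. We choose $\sigma\le1$ so small that $F^*=Q\sin\theta\,\hat x$ has finite norm even with $2\sigma$ in place of $\sigma$.

**Lemma 2.** *For small $\mu$ there is a real reversible $F=\mu F^1+\mu^2F^2$ with the following properties. The function $F^1$ contains only the harmonics $\pm1$, and $F^2$ contains only the others. In $\mathcal W$,*
$$F^1=F^*+O(\mu),\qquad F^2=-[L^{-1}N_2(F^*,F^*)]_{\rm frozen}+O(\mu).$$
*Moreover $|LF+N(F)|\lesssim e^{-c_0/\mu}e^{-\sigma|X|}$, and $F$ satisfies (i) and (iii).*

*Proof.* **Removing the resonances.** Define the odd entire function

$$\Theta(r)=\int_0^r\frac1{\sqrt{\pi\mu}}\int_{-\rho}^\rho e^{-(r'-r'')^2/\mu}\,dr''\,dr'.$$

For real $r$ we have $c_0\min(|r|,\rho)\le|\Theta(r)|\le\rho$. For $|\operatorname{Im}r|\le\mu$ we have $|\Theta'(r)|\le2$. If in addition $|\operatorname{Re}r|\le\rho/2$, then $\Theta(r)=r+O(e^{-c_0/\mu})$.

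Apply $\Theta$ to vectors componentwise, and let $\tilde L$ be the multiplier $L(j\xi_0+\Theta(\mu K))$. For $j\ne\pm1$, its inverse is $O((1+j^2)^{-1})$ on the tube. For $j=\pm1$, (6) gives

$$\mu^2\tilde L^{-1}=\frac{\hat x\hat x^T}{\omega_0^2+H(K)}+O(\mu),\qquad\mu^2|\tilde L^{-1}|\min\big(1,\mu(1+|K|)\big)\lesssim\mu.\tag{10}$$

We solve $\tilde LF+N(F)=0$ in $\mathcal W$. Every step preserves reality and reversibility.

**Reduction.** For $F^1$ in a bounded set, the equation for the other harmonics is a contraction. It gives $F^2=-\tilde L^{-1}N_2(F^1,F^1)+O(\mu)$. The equation for the harmonics $\pm1$ then reads

$$F^1+\mu^2\tilde L^{-1}\mathcal C_\mu(F^1)=O(\mu),\tag{11}$$

where $\mathcal C_\mu(F)$ is the first-harmonic part of
$$N_3(F,F,F)-2N_2\big(F,\tilde L^{-1}N_2(F,F)\big).$$
The remainders are analytic in $F^1$, so their derivatives are also $O(\mu)$.

The frozen map $\mathcal C_0$ acts pointwise in $X$. By Appendix B, it multiplies $(a\sin\theta+b\cos\theta)\hat x$ by $\gamma(a^2+b^2)$. Thus $F^*$ solves the limit equation
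$$F^1+\hat x\hat x^T(\omega_0^2+H)^{-1}\mathcal C_0(F^1)=0.$$

The derivative of this equation at $F^*$ is the identity plus a compact operator. Indeed, multiplication by $Q^2$ enlarges the tube of holomorphy and $(\omega_0^2+H)^{-1}$ decays at infinity, so Montel's theorem applies.

A kernel element is parallel to $\hat x$, and its coefficients $a$ and $b$ lie in the first and second kernel of (4), respectively. Reversibility requires $a$ even and $b$ odd, so both vanish. The derivative is therefore invertible on reversible functions.

**Passage to $\mu>0$.** Consider the trilinear symbol of $\mathcal C_\mu-\mathcal C_0$. With output wavevector $K$ and two of the input wavevectors $K',K''$, it is
$$O\big(\min(1,\mu(1+|K|))+\mu|K'|+\mu|K''|\big).$$
At $F^*$, the factors $|K'|$ and $|K''|$ can be placed on copies of $F^*$. By (10), the left side of (11) and its derivative at $F^*$ then differ from their limits by $O(\mu)$. The second derivative is uniformly bounded. The contraction principle gives $F^1=F^*+O(\mu)$, and (i) follows.

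**Residual.** The residual is $(L-\tilde L)F$. For $|\mu K|\le\rho/2$, its multiplier is $O((1+j^2)e^{-c_0/\mu})$. Elsewhere it is $O((1+|j|+|K|)^2)$, and the weight $e^{\sigma|K|}$ supplies a factor $e^{-c_0/\mu}$. The equation bounds $\partial_\theta^2F$ in $\mathcal W$, which controls the factor $j^2$.

**Zero harmonic.** The on-site force is odd, so it contributes $O(\mu^4)$ to $F_0$. The mean quadratic force in the bond $e$ is
$$\mu^2\sin^2(k_0e_1/2)\,Q^2\,\nabla^3W_e(0)(\hat x,\hat x)+O(\mu^3).$$
On the zero harmonic, $\delta_e^*=-\mu\,e\cdot\nabla+O(\mu^2)$ and $\tilde L^{-1}=\kappa^{-1}+O(\mu)$. The powers of $K$ in these errors are absorbed by the weight. Hence

$$F_0=\frac{\mu^3}\kappa\sum_e\sin^2\frac{k_0e_1}2\ (e\cdot\nabla Q^2)\ \nabla^3W_e(0)(\hat x,\hat x)+O(\mu^4).$$

The derivatives listed in Appendix B give (iii). ∎

## 6. Exact traveling solutions

Put $\eta=\mu^{3/2}$ and $R=\mu^{-2}$. Let $\chi$ be smooth and even, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. Define

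$$u^a=\chi(z/R)\,F(\mu z,\mu y,\theta),\qquad r=Lu^a+N(u^a),\qquad B=N'(u^a).$$

By Lemma 2, $\|r\|\lesssim e^{-c_0/\mu}$. The operator $B$ is symmetric. Both $r$ and $B$ vanish for $|z|>2R+1$.

Let $\mathcal H$ be the space of real reversible functions on $\mathbb G$ with finite norm $\|w\|_{\mathcal H}=\|e^{-\eta|z|}w\|$.

### 6.1 The linearized equation

**Lemma 3.** *The operator $L+B$ has a right inverse $\mathcal G$ on $\mathcal H$, with $\|\partial_t^l\mathcal Gf\|_{\mathcal H}\lesssim\mu^{-2}\|f\|_{\mathcal H}$ for $l=0,1,2$.*

*Proof.* Let $M=e^{\eta z}(L+B)e^{-\eta z}=L_\eta+B_\eta$, and let
$$\zeta_i=\mu\,\partial_iQ\sin\theta\,\hat x\quad(i=1,2),\qquad\zeta_3=\mu\,Q\cos\theta\,\hat x,$$
evaluated at $X=(\mu z,\mu y)$. These functions satisfy $\mathcal R\zeta_i=-\zeta_i$. We first prove, for real $v$ with $v,\ddot v\in L^2$,

$$\|v\|\lesssim\mu^{-2}\|Mv\|+\sum_i|\langle v,e^{-\eta z}\zeta_i\rangle|.\tag{12}$$

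Write $f=Mv$, $v_i=P_iv$ and $Z=\|v\|+\mu^{-2}\|f\|$. The symbol of $L_\eta$ is $L(\xi+i\eta\hat x)=L+i\eta L'+O(\eta^2)$. In operator norm,

$$B_\eta=\mu B_1+\mu^2B_2+O(\mu^{5/2}),$$
$$B_1=2N_2(F^1,\cdot),\qquad B_2=2N_2(F^2,\cdot)+3N_3(F^1,F^1,\cdot).$$

The operator $B_1$ is a superposition of shifts by $\pm\xi_0+\mu K$, with weights decaying like $e^{-\sigma|K|}$. By the frequency separation in Sect. 4.2, $P_iB_1P_j=O(e^{-c_0/\mu})$ for $i,j\in\{0,2\}$.

**Region $\mathcal O_1$.** Inverting $L_\eta$ gives

$$v_1=-\mu L^{-1}P_1B_1v+O(\mu^2Z).\tag{13}$$

Hence $\|v_1\|\lesssim\mu Z$, and $\|P_iB_\eta v\|\lesssim\mu^2Z$ for $i=0,2$.

**Region $\mathcal O_2$.** For $p\in\mathbb C^2$,
$$|Lp|\lesssim|L_\eta p|+\eta|p|,\qquad\eta\,|\langle p,L'p\rangle|\lesssim|p|\,|L_\eta p|+\eta^2|p|^2.$$
The second bound comes from the imaginary part of $\langle p,L_\eta p\rangle$. With (9), they give $|L_\eta^{-1}|\lesssim\eta^{-1}$. Therefore $\|v_2\|\lesssim\mu^{1/2}Z$.

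**Region $\mathcal O_0$.** Write the $x$-component of $v_0$ as $\mu(a\sin\theta+b\cos\theta)$. Here $a$ and $b$ are real functions of $X=(\mu z,\mu y)$ with Fourier support in $|K|\le\rho/\mu$. The norm of this component is a fixed multiple of $\|(a,b)\|_{L^2(\mathbb R^2)}$.

Apply (6) with $q=\mu K+i\eta\hat x$. It shows that $\|(a,b)\|_{H^2}\lesssim Z$ and that the $y$-component of $v_0$ is $O(\mu^{1/2}Z)$. By (13),

$$\mu^{-2}P_0B_\eta v=P_0\big(B_2-B_1L^{-1}P_1B_1\big)\,\mu(a\sin\theta+b\cos\theta)\hat x+O(\mu^{1/2}Z).$$

On the right we freeze all multipliers and replace $F^1,F^2$ by their limits. This costs $O(\mu)\|(a,b)\|_{H^1}$. The result is the derivative of $\mathcal C_0$ at $F^*$, namely $(a,b)\mapsto\gamma Q^2(3a,b)$. Using (6) once more,

$$\big\|(a,b)+(\omega_0^2+H)^{-1}\gamma Q^2(3a,b)\big\|_{L^2}\lesssim\mu^{1/2}Z+\mu^{-2}\|f\|.$$

The operator on the left is the identity plus a compact operator, with kernel given by (4). The components of $(a,b)$ along this kernel are fixed multiples of $\langle v,e^{-\eta z}\zeta_i\rangle$, up to $O(\mu^{1/2}Z)$, because $\eta/\mu=\mu^{1/2}$. Adding the three regions and absorbing $\mu^{1/2}\|v\|$ proves (12).

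**The right inverse.** Estimate (12) says that the adjoint of
$$(\tilde w,\alpha)\longmapsto\mu^{-2}M^*\tilde w+\sum_i\alpha_ie^{-\eta z}\zeta_i$$
is bounded below. This map therefore has a uniformly bounded linear right inverse.

Given $f\in\mathcal H$, let $f_+$ be its restriction to $z>0$. We obtain $w_+$ with
$$(L+B)w_+=f_++\sum_i\alpha_i'\zeta_i,\qquad\|e^{-\eta z}w_+\|\lesssim\mu^{-2}\|f\|_{\mathcal H}.$$
Set $\mathcal Gf=w_++\mathcal Rw_+$. The $\zeta_i$ cancel and $f_++\mathcal Rf_+=f$, so $(L+B)\mathcal Gf=f$. The equation and interpolation bound the time derivatives. ∎

### 6.2 The truncated equation

For $W=U$ or $W=W_e$, let $\Psi(a,d)$ be the remainder in the second-order Taylor expansion of $W(a+d)$ in $d$. Replace it by $\chi(|d|/\mu^3)\Psi(a,d)$, whose second derivative in $d$ is $O(\mu^3)$ everywhere.

This replaces $N(u^a+w)-N(u^a)-Bw$ by a map $\mathcal N(w)$. It satisfies $\mathcal N(0)=0$ and has Lipschitz constant $O(\mu^3)$ on $\mathcal H$. The two maps agree when $\sup|w|\le\mu^3/2$.

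By Lemma 3, $w\mapsto-\mathcal G(r+\mathcal N(w))$ is a contraction. Its fixed point satisfies

$$(L+B)w+\mathcal N(w)=-r,\qquad\|\partial_t^lw\|_{\mathcal H}\lesssim e^{-c_0/\mu}\quad(l\le2).\tag{14}$$

This bound still allows $w$ to grow like $e^{\eta|z|}$. The energy flux excludes such growth.

### 6.3 The energy flux

**Lemma 4.** *Uniformly in $z_0\in\mathbb R$, the $L^2$ norms of $w$, $\dot w$ and $\ddot w$ on $|z-z_0|\le1$ are $O(e^{-c_0/\mu})$.*

*Proof.* Since $\eta R=\mu^{-1/2}$, (14) gives the claim on $|z|\le4R$. By reversibility it remains to treat $z>3R+1$.

Let $v=\chi_+(z)w$, where $\chi_+$ is smooth, vanishes for $z\le3R$ and equals 1 for $z\ge3R+1$. Then

$$Lv+\mathcal N_0(v)=f,\qquad\|f\|\lesssim e^{-c_0/\mu},\tag{15}$$

where $\mathcal N_0$ is $\mathcal N$ with $u^a=0$, and $f$ is supported in $|z-3R|\le2$. The left side is an autonomous Hamiltonian lattice equation. Its potentials $\tilde U$ and $\tilde W_e$ are the harmonic ones plus the truncated remainders.

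Put $g(z)=\operatorname{sech}(2\eta(z-z_0))$ and $\tilde v=gv$. Then $\tilde v$ and its first two time derivatives lie in $L^2$.

**Step 1: $\tilde v$ is concentrated in $\mathcal O_2$.** We have $|g'|\le2\eta g$ and $|g''|\le4\eta^2g$. Expanding the commutator of $L$ with $g$ gives

$$L\tilde v=-iL'(g'v)+O(\mu^3\|\tilde v\|+\|f\|),\qquad\|g'v\|\le2\eta\|\tilde v\|.$$

Using (6) and (7) on $\mathcal O_0$, and the bound for $L^{-1}$ on $\mathcal O_1$, we get

$$\begin{aligned}\|P_0\tilde v\|&\lesssim\mu^{1/2}\|\tilde v\|+\mu^{-2}\|f\|,\\ \|P_1\tilde v\|+\|\partial_tP_1\tilde v\|+\|LP_2\tilde v\|&\lesssim\eta\|\tilde v\|+\|f\|.\end{aligned}\tag{16}$$

In particular, $\|\partial_t\tilde v\|\lesssim\|\tilde v\|+\|f\|$.

**Step 2: energy balance.** Let $\psi(z)=\int_z^\infty g^2\le\eta^{-1}$. Multiply (15) by $\psi\dot v$ and integrate over $\mathbb G$. All integrals converge, because $v=0$ for $z\le3R$ and $\psi$ decays like $e^{-4\eta z}$. Since $\partial_t\psi=Vg^2$,

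$$-\langle f,\psi\dot v\rangle=V\int g^2\Big(\frac\nu2|\dot v|^2+\tilde U(v)+\sum_e\tilde W_e(\delta_ev)\Big)-\sum_e\int(\delta_e\psi)\,\nabla\tilde W_e(\delta_ev)\cdot\dot v_{n+e}.$$

We now make three replacements. We use $\delta_e\psi=-e_1g^2(1+O(\eta))$. We replace the potentials by their harmonic parts. We move $g$ inside $\partial_t$ and $\delta_e$. The total error is $O(\eta)(\|\tilde v\|^2+\|f\|^2)$.

The first term becomes the quadratic form in $\tilde v$ with symbol $\frac V2(\nu\omega^2+D)$. The second has symbol
$$-\beta\omega\sum_ee_1\sin(k\cdot e)\,ee^T=-\tfrac\omega2\partial_1D.$$
Their sum is $\frac12(VL-\omega L')$. Therefore

$$\tfrac12\langle(VL-\omega L')\tilde v,\tilde v\rangle=-\langle f,\psi\dot v\rangle+O(\eta)(\|\tilde v\|^2+\|f\|^2).\tag{17}$$

**Step 3: positivity.** By (16), the regions $\mathcal O_0$ and $\mathcal O_1$ contribute $O(\mu\|\tilde v\|^2+\mu^{-4}\|f\|^2)$ to the left side of (17). By (9) and (16), the region $\mathcal O_2$ contributes at least $c_0\|P_2\tilde v\|^2$, up to an error of the same size. For small $\mu$ we conclude that

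$$\|\tilde v\|^2\lesssim\mu^{-4}\|f\|^2+\eta^{-1}\|f\|\,\|\dot v\|_{L^2(|z-3R|\le2)}\lesssim e^{-c_0/\mu}.$$

The constants do not depend on $z_0$. Step 1 and (15) bound the time derivatives. ∎

### 6.4 Proof of Theorem 1

Apply the Sobolev inequality in $t$ at each site, and sum over the sites of a vertical strip. Lemma 4 then gives the bound (ii) for $w$. In particular $\sup|w|\le\mu^3/2$, so the truncation is inactive and $u=u^a+w$ solves (5).

The difference $u^a-F$ also satisfies (ii), and we absorb it into $w$. Undoing the time scaling gives the stated solution. Properties (i) and (iii) are in Lemma 2.

For (iv), suppose that $u$ is invariant under $(s'\mathbf a_1,T')$ with $0<s'<s$. If $T'\ne s'/V$, iterating this shift carries the core to arbitrarily large $|z|$, contradicting (i) and (ii). So $T'=s'/V$, and the shift changes $\theta$ by $-2\pi ms'/s$. By (H1), this is not a multiple of $2\pi$. The leading term of $u$ then changes by an amount of order $\mu$, contradicting (i). ∎

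## 7. Exact soliton-breathers

**Theorem 2.**

*(a) For $\epsilon=0.05$ there is an admissible carrier with $s=m=1$, $0.75<k_0<0.77$ and $0.629<V<0.634$.*

*(b) For every $s\ge1$ there is $\epsilon_s>0$ such that a carrier admissible for step $s$ exists whenever $0<\epsilon<\epsilon_s$.*

*Proof.* The equation in (H1) reads $\Phi(k_0)=2\pi m/s$, where
$$\Phi(k)=\frac{2(\kappa/\beta+A(k))}{A'(k)}-k.$$

On the plane $j=m$, resonance means $\lambda=\lambda_*(k_1)$, where
$$\lambda_*(k_1)=\frac{V^2(k_1+2\pi m/s)^2-\kappa}\beta.$$
There (H3) requires $v_p<\lambda_*'(k_1)$.

Put $d=A-\lambda_*$. Then $d(k_0)=d'(k_0)=0$ and $d''(k_0)=2h_1/\beta$. The function $d''$ is strictly decreasing on $[0,\pi]$.

We will use the following consequence of Lemma 1(b).

> (∗) Let $0<k_1<\pi$, with $d(k_1)>0$ or $k_1=k_0$. Then a resonant phonon at $k_1$ on the plane $j=m$ is either the carrier or satisfies $v_p\le\frac32\max(S,\sin k_1)$.

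Indeed, the larger eigenvalue can equal $\lambda_*(k_1)$ only if $k_1=k_0$ and $C=1$.

**(a)** Here $\beta=3.6$ and $\kappa/\beta\approx4.8739$. Direct evaluation gives:

| $k$ | $A(k)$ | $A'(k)$ | $\Phi(k)$ |
|---|---|---|---|
| 0.75 | 0.6061 | 1.546 | 6.34 |
| 0.77 | 0.6374 | 1.580 | 6.21 |

So $\Phi(k_0)=2\pi$ for some $k_0$ between these values. The identity $V=\omega_0/(k_0+2\pi)$ gives the stated bounds on $V$.

Since $A''(k_0)>1.4$, we have $h_1>0$. In (3) we have $x_1<0.565$, $x_2<0.147$ and $\Gamma<61$, and the denominator is at least $3\kappa-6\beta>31$. Hence
$$8\gamma<-692+427+121<0.$$

For (H3), take $0\le k_1<2\pi$. Since $2\pi V<\omega_{\min}$ and $4\pi V>\omega_{\max}$, resonance requires $j=1$ and $k_1>0$. The slope $\lambda_*'$ is increasing. It exceeds $1.38$ for $k_1\ge0$, and it is at least $A'(k_0)>3/2$ for $k_1\ge k_0$.

If $k_1\ge5\pi/6$, Lemma 1(a) gives $v_p\le3/2<\lambda_*'$.

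At $5\pi/6$ we have $A>4.47$ and $\lambda_*<4$, so $d(5\pi/6)>0$. As $d$ is first convex and then concave, it is positive on $[0,5\pi/6]\setminus\{k_0\}$. So (∗) applies for $0<k_1<5\pi/6$. It gives $v_p\le3/2$ when $k_1\ge k_0$, and $v_p<1.05$ when $k_1<k_0$. In both cases $v_p<\lambda_*'$.

**(b)** On $[0,\pi]$, the function $A'$ has a unique maximum, at a point $k_*\in(\pi/2,2\pi/3)$. Its value exceeds $A'(\pi/2)>2.35$. By Lemma 1(c), this is the maximum of $v_p$ over all phonons, attained only at $k_1=k_*$, $C=1$, $\lambda=A(k_*)$.

By compactness, we can fix $\bar k<k_*$ so close to $k_*$ that $A'(\bar k)>2.33$ and

$$v_p\ge A'(\bar k)\quad\Longrightarrow\quad|\lambda-A(\bar k)-A'(\bar k)(k_1-\bar k)|<1/s.\tag{18}$$

Since $A''(\bar k)>0$, the range of $\Phi$ on any fixed small neighborhood of $\bar k$ has length tending to infinity as $\beta\to0$. We can therefore satisfy (H1) with $m\equiv1\pmod s$ and with $k_0\to\bar k$. Then $h_1/\beta\to A''(\bar k)/2>0$ and $\gamma\to-8\pi^4/9$, so (H2) holds for small $\beta$.

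Suppose that (H3) fails along a sequence $\beta\to0$, at phonons on the planes $j=m+l$. These phonons satisfy

$$\lambda=A(k_0)+\frac{\omega+\omega_0}{2\omega_0}A'(k_0)\Big(k_1-k_0+\frac{2\pi l}s\Big),\qquad v_p\ge\frac\omega{\omega_0}A'(k_0).$$

Here $\omega/\omega_0\to1$, so $l$ is bounded. Passing to a convergent subsequence and using (18), we find $l=0$ and $v_p>2.33$ for small $\beta$.

Lemma 1(c) now gives $0<k_1<\pi$ and $d'(k_1)\ge v_p-\lambda_*'(k_1)\ge0$. The function $d'$ is strictly concave, with $d'(k_0)=0<d''(k_0)$. Hence $k_1=k_0$, or $k_1>k_0$ and $d'>0$ on $(k_0,k_1)$. In the second case $d(k_1)>0$. By (∗), the phonon is the carrier or has $v_p\le3/2$. Both alternatives are contradictions. ∎

## 8. Conclusions

The nearest-neighbor hexagonal model has exact moving soliton-breathers on the infinite lattice. Their wings are exponentially small everywhere and square-summable across the direction of motion. They exist at the coupling $\epsilon=0.05$ used in [1]. At weak coupling they exist with any prescribed minimal step, so the restriction to $s=1$ found in [1] is not a property of this family of models.

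The solutions are broad and of small amplitude, and we do not claim that they continue to the narrow ones computed in [1]. Steps $s\ge2$ at $\epsilon=0.05$ are not covered. We have not determined whether the wings decay along the direction of motion, nor studied stability.

## Appendix A. Proof of Lemma 1

**(a)** Let $e_\pm=(1/2,\pm\sqrt3/2)$. Then
$$v_p=2\sin k_1\,p_1^2+\sum_\pm\sin(k\cdot e_\pm)(p\cdot e_\pm)^2,\qquad\sum_\pm(p\cdot e_\pm)^2=\tfrac32-p_1^2.$$
So $v_p\le\frac32+(2\sin k_1-1)p_1^2$.

**(b)** The larger eigenvalue is at least $\Lambda_{11}=A+c(1-C)$. Differentiating the matrix gives

$$v_p=(2\sin k_1+\tfrac12SC)\,p_1^2+\tfrac32SC\,p_2^2+\sqrt3\,c\sin\varphi\,p_1p_2.\tag{19}$$

Put $\alpha=\Lambda_{11}-\lambda$ and $\Delta=\frac12(\Lambda_{11}-\Lambda_{22})=cC-\cos k_1$. The eigenvalue equation gives $\sqrt3S\sin\varphi\,p_2=-\alpha p_1$. Hence

$$v_p=Ep_1^2+\tfrac32SC\,p_2^2,\qquad E=2\sin k_1+\tfrac12SC-\frac{c\alpha}S.$$

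Suppose $\Delta\le0$, so that $C\le2c-1/c$. The hypothesis $\lambda\le A$ gives $\alpha\ge c(1-C)$. The resulting upper bound for $E$ increases with $C$, so

$$E\le S\Big(3c+\frac c{1+c}-\frac1{2c}\Big)\le3Sc=\tfrac32\sin k_1.$$

Suppose $\Delta>0$. For the smaller eigenvalue, $p_1^2\le1/2$ and $\alpha\ge2\Delta$. Thus

$$v_p\le\max\Big(\tfrac32S,\ \sin k_1+SC-\frac{c\Delta}S\Big).$$

The second entry is affine in $C\in[2c-1/c,\,1]$. Its values at the endpoints are $S(4c-1/c)\le3Sc$ and $S(1+2c)/(1+c)\le\frac32S$.

**(c)** By (a), $\sin k_1>0.915$, so $\pi/3<k_1<2\pi/3$ and $1/2<c<\sqrt3/2$. If $C\le0$, then (19) gives
$$v_p\le2p_1^2+\sqrt3|p_1p_2|\le1+\sqrt7/2<2.33.$$
So $t=1-C$ lies in $[0,1)$. The eigenvalues are $3-\cos k_1-2cC\pm\Omega$, with $\Omega^2=\Delta^2+3S^2(1-C^2)>0$. Their derivatives are

$$v_p=S\Big(2c+C\pm\frac Y\Omega\Big),\qquad Y=\Delta\big(2c-\tfrac12C\big)+\tfrac32c(1-C^2).$$

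Expanding in $t$ gives the identity

$$\begin{aligned}(2c-\tfrac12+t)^2\Omega^2-Y^2={}&(4c-1)(1-c)^2(2c^2+2c-1)\,t\\&+(1-c)(-11c^3+c^2+22c-6)\,t^2\\&+(8c^3+4c^2-12c+9-3t)\,t^3.\end{aligned}$$

All three coefficients are positive. For the second, use $c^2<3/4$ and $c>1/2$. The third exceeds $8c^2-12c+6>0$. Therefore $v_p\le S(4c+\frac12)=A'(k_1)$, strictly if $t>0$.

For $t=0$, the two values of $v_p$ are $A'(k_1)$, belonging to $\lambda=A(k_1)$, and $3S/2$. ∎

## Appendix B. The cubic coefficient

The derivatives of the potentials along $\hat x$ at the origin are:

| Potential | Third derivative | Fourth derivative |
|---|---|---|
| $U$ | $0$ | $-64\pi^4/9$ |
| horizontal bond | $-1512\epsilon$ | $26712\epsilon$ |
| each oblique bond | $-108\epsilon$ | $-72\epsilon$ |

Denote them by $U^{(l)}$ and $W_e^{(l)}$. The frozen map $\mathcal C_0$ is the cubic term for plane waves. By mirror symmetry it preserves the polarization $\hat x$. It also commutes with shifts of $\theta$, so it suffices to consider $u=(a\sin\theta+a_2\sin2\theta)\hat x$ with $a_2=O(a^2)$.

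Up to fourth order in $a$, the averaged action is

$$\tfrac14\ell_1a^2+\tfrac14\ell_2a_2^2+g_3\,a^2a_2+g_4\,a^4,$$

where $\ell_j=L(j\xi_0)_{11}$ at $\mu=0$, and

$$g_3=\sum_eW_e^{(3)}\sin^2\frac{k_0e_1}2\,\sin(k_0e_1),\qquad g_4=\frac{U^{(4)}}{64}+\frac14\sum_eW_e^{(4)}\sin^4\frac{k_0e_1}2.$$

Stationarity in $a_2$ gives $a_2=-2g_3a^2/\ell_2$. Stationarity in $a$ then gives $\ell_1a+\gamma a^3=0$, with $\gamma=8(g_4-g_3^2/\ell_2)$. Since $8g_3=-\Gamma$ and $\ell_2=\kappa+\beta A(2k_0)-4\omega_0^2$, this is (3).
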